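\documentclass[12pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{enumitem}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Sc}{\mathcal{S}}
\newcommand{\Vc}{\mathcal{V}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\pf}{\mathfrak{p}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Exp}{\operatorname{Exp}}
\newcommand{\ot}{\otimes}
\newcommand{\dt}{\delta}
\newcommand{\gm}{\gamma}
\newcommand{\eps}{\epsilon}
\newcommand{\vf}{\varphi}

\begin{document}

\title{Congruence order of elliptic and symmetric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
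\maketitle

\begin{abstract}
A metric space $M$ has finite congruence order if isometric embeddability in $M$
can be tested on subsets of bounded size. We prove that elliptic space has
finite congruence order in every dimension. The case of the plane was settled
by Haantjes and Seidel in 1947. For $n\ge2$, the order of $\R P^n$ lies between
$\binom{n+1}{2}+1$ and $\binom{n+4}{4}+1$, and polynomial bounds also hold for
the other projective spaces. We then decide the finiteness question for all
Riemannian symmetric spaces: the congruence order is finite exactly when the
space is compact of rank one or is a Hadamard manifold.
\end{abstract}

\section{Introduction}
The congruence order $c(M)$ of a metric space $M$ is the least number $k$ such
that a space embeds isometrically in $M$ as soon as all its subsets of at most
$k$ points do. The notion is due to Menger, who proved that $c(\R^n)=n+3$
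\cite{Menger}. The sphere and the real hyperbolic space of dimension $n$ have
the same order \cite{Blumenthal}. For the fourth classical geometry, the
elliptic space $\R P^n$, the problem goes back to the 1940s
\cite{Blumenthal46,Blumenthal47,HS}; see also \cite{Blumenthal,Seidel}.
Distances in $\R P^n$ determine a Gram matrix only up to the signs of its
entries, so isometric subsets need not be related by a motion. Haantjes and
Seidel proved that $c(\R P^2)=7$ \cite{HS}. To our knowledge, it has remained
open whether $c(\R P^n)$ is finite for $n\ge3$.

Lower bounds come from equilateral subsets of elliptic space, that is, from
equiangular lines \cite{vLS,LS}. If the largest system of such lines in
$\R^{n+1}$ has $N$ members, then $c(\R P^n)\ge N+1$. The construction of de Caen
\cite{deCaen} gives $N\ge\frac29(n+2)^2$ for infinitely many $n$, while Gerzon's
bound is $N\le\binom{n+2}{2}$ \cite{LS}. Menger's problem has also been studied
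for normed spaces. The rectilinear plane has finite order \cite{MM}, equal to
six \cite{BC}, whereas $\ell_\infty^3$ has infinite order \cite{Edmonds}. Thus
homogeneity and finite dimension do not suffice for finiteness.

We prove that
\begin{equation}\label{eq:intro}
 \binom{n+1}{2}+1\le c(\R P^n)\le\binom{n+4}{4}+1\qquad(n\ge2),
\end{equation}
together with similar estimates for the complex and quaternionic projective
spaces and the octonionic plane (Theorems~\ref{thm:upper} and~\ref{thm:lower}).
The lower bound raises the leading constant from $2/9$ to $1/2$. By Gerzon's
bound, no equilateral example can give a larger constant.

More generally, we decide whether $c(M)$ is finite for every Riemannian
symmetric space $M$ with its geodesic distance (Theorem~\ref{thm:main}). It is
finite if $M$ is compact of rank one. It is also finite if $M$ is a Hadamard
manifold, that is, simply connected of nonpositive curvature. This covers the
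complex hyperbolic spaces and the spaces of positive definite matrices. In all
other cases $c(M)$ is infinite. We do not determine the exact value of
$c(\R P^n)$, and our bound for Hadamard manifolds is not explicit.

The three cases require different arguments. For a projective space, we attach
linearly independent tensors to the points of a minimal non-embeddable set
(Lemma~\ref{lem:independent}). The final dimension count is the one used for
systems of lines by Gerzon and by Delsarte, Goethals and Seidel \cite{LS,DGS}.
For a Hadamard manifold, the squared distance is analytic, and we obtain an
embedding by showing that a space of embeddings has odd Euler characteristic
(Proposition~\ref{prop:gluing}). This rests on Sullivan's theorem on real
analytic sets \cite{Sullivan}, with uniform bounds supplied by o-minimality. In
the remaining spaces, a flat ball that is slightly too large does not embed,
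although each of its small subsets can be rotated away from the cut locus
(Section~\ref{sec:flats}).

\section{Notation and obstructions}\label{sec:notation}
A \emph{semimetric space} is a set $X$ with a symmetric function
$\dt\colon X\times X\to[0,\infty)$ that vanishes exactly on the diagonal. Let
$(M,\rho)$ be a metric space. A \emph{realization} of $X$ is a map
$\vf\colon X\to M$ such that
$$
 \rho(\vf(x),\vf(y))=\dt(x,y)\qquad(x,y\in X).
$$
We write $c(M)$ for the least $k$ such that a semimetric space is realizable
whenever all its subsets of at most $k$ points are, and put $c(M)=\infty$ if
there is no such $k$. For $k\ge3$ the hypothesis implies the triangle
inequality, so it makes no difference whether $X$ is assumed to be metric.

An \emph{obstruction} for $M$ is a finite semimetric space that is not
realizable, although all its proper subsets are. Every finite non-realizable
space contains an obstruction. Symmetric spaces are assumed to be connected and
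of positive dimension.

\begin{lemma}\label{lem:compact}
For a Riemannian symmetric space $M$, the number $c(M)$ is the supremum of the
cardinalities of obstructions.
\end{lemma}

\begin{proof}
An obstruction with $m$ points shows that $c(M)\ge m$. For the reverse
inequality it suffices to realize a space $X$ whose finite subsets are all
realizable. Fix $x_0\in X$ and $o\in M$. The product over $x\in X$ of the
spheres $\{p:\rho(o,p)=\dt(x_0,x)\}$ is compact. The conditions
$\rho(p_x,p_y)=\dt(x,y)$ define closed subsets of this product. Since $M$ is
homogeneous, any finitely many of them have a common point. Hence all of them
do.
\end{proof}

\section{Projective spaces}\label{sec:projective}
Let $\F$ be $\R$, $\C$ or $\mathbb H$ with $n\ge1$, or $\mathbb O$ with $n=2$.
Put $d=n+1$. Denote by $J$ the real vector space of Hermitian $d\times d$
matrices over $\F$, with the positive definite form
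$\langle a,b\rangle=\operatorname{Re}\tr(ab)$. We normalize the diameter of
$\F P^n$ to $\pi/2$ and use the standard model \cite{Hirzebruch}
\begin{equation}\label{eq:model}
 \F P^n=\{p\in J:p^2=p,\ \tr p=1\},\qquad
 \langle p,q\rangle=\cos^2\rho(p,q).
\end{equation}
Set
$$
 D=\dim J,\qquad H=\dim\operatorname{span}\{p\ot p:p\in\F P^n\},
$$
where tensor products are over $\R$. Thus $H$ is the dimension of the space of
functions on $\F P^n$ obtained by restricting quadratic forms on $J$. Since
$\tr p=1$, this space contains the $D$-dimensional space of linear functions. It
also contains $p\mapsto p_{11}^2$, which is not linear. Therefore
\begin{equation}\label{eq:DH}
 D+1\le H\le D(D+1)/2.
\end{equation}

\subsection{Upper bound}
Let $X$ be an obstruction for $\F P^n$ with at least $D+3$ points, and put
$a_{xy}=\cos^2\dt(x,y)$. All pairs are realizable, so $\dt\le\pi/2$. Hence a map
$\vf$ into $\F P^n$ is a realization exactly when
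$\langle\vf(x),\vf(y)\rangle=a_{xy}$ for all $x,y$.

Among the proper subsets $B\subset X$ with nonsingular principal block
$A_B=(a_{bb'})_{b,b'\in B}$, choose one of largest cardinality. As $B$ is
realizable, $A_B$ is a Gram matrix of vectors in $J$. Thus it is positive
definite and $|B|\le D$. Let $W$ be a Euclidean space with a basis
$(\xi_b)_{b\in B}$ whose Gram matrix is $A_B$. Define vectors $\xi_x\in W$ for
all $x\in X$, and a linear form $\tau$ on $W$, by
$$
 \langle\xi_x,\xi_b\rangle=a_{xb},\qquad \tau(\xi_b)=1\qquad(b\in B).
$$
A realization $\vf$ of a subset $Y\supseteq B$ gives a linear isometric
embedding
$$
 \widehat\vf\colon W\to J,\qquad \widehat\vf(\xi_b)=\vf(b),
$$
which satisfies $\tr\widehat\vf(w)=\tau(w)$ for $w\in W$.

\begin{lemma}\label{lem:linear}
One has $\widehat\vf(\xi_x)=\vf(x)$ for $x\in Y$. Moreover,
\begin{equation}\label{eq:xi}
 \langle\xi_x,\xi_y\rangle=a_{xy},\qquad\tau(\xi_x)=1\qquad(x,y\in X).
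\end{equation}
\end{lemma}

\begin{proof}
Let $x\in Y\setminus B$. The set $B\cup\{x\}$ is a proper subset of $X$, so its
principal block is singular. Hence $\vf(x)$ lies in the span of $\vf(B)$. It has
the same inner products with $\vf(B)$ as $\widehat\vf(\xi_x)$, so the two
vectors coincide. For any $x,y\in X$, the set $B\cup\{x,y\}$ has at most $D+2$
points and is therefore realizable. The first assertion, applied to this set,
gives \eqref{eq:xi}.
\end{proof}

\begin{lemma}\label{lem:independent}
The tensors $\xi_x\ot\xi_x$, $x\in X$, are linearly independent.
\end{lemma}

\begin{proof}
Suppose that $\sum_x\lambda_x\,\xi_x\ot\xi_x=0$. Take $z\in X\setminus B$ and a
realization $\vf$ of $X\setminus\{z\}$. The map
$$
 Q\colon W\to J,\qquad Q(w)=\widehat\vf(w)^2-\tau(w)\widehat\vf(w),
$$
is homogeneous quadratic, so $\sum_x\lambda_xQ(\xi_x)=0$. By
Lemma~\ref{lem:linear}, $Q(\xi_x)=0$ for $x\ne z$. If $Q(\xi_z)$ also vanished,
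then $\widehat\vf(\xi_z)$ would be an idempotent of trace one. By
\eqref{eq:model} and \eqref{eq:xi}, the map $x\mapsto\widehat\vf(\xi_x)$ would
realize the whole of $X$. Hence $Q(\xi_z)\ne0$ and $\lambda_z=0$.

The relation is thus supported on $B$. It is trivial because the vectors
$\xi_b$ form a basis of $W$.
\end{proof}

\begin{theorem}\label{thm:upper}
One has $c(\F P^n)\le H+1$. In particular,
$$
 c(\R P^n)\le\binom{n+4}{4}+1,\qquad c(\C P^n)\le\binom{n+2}{2}^2+1.
$$
\end{theorem}

\begin{proof}
Let $X$ be an obstruction with $m$ points. If $m\le D+2$, then $m\le H+1$ by
\eqref{eq:DH}. Otherwise choose $B$ as above, a point $z\notin B$, and a
realization $\vf$ of $X\setminus\{z\}$. The map $\widehat\vf\ot\widehat\vf$ is
injective. By Lemmas~\ref{lem:linear} and~\ref{lem:independent}, the $m-1$
tensors $\vf(x)\ot\vf(x)$, $x\ne z$, are linearly independent. Hence $m-1\le H$,
and Lemma~\ref{lem:compact} applies.

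For $\F=\R$, the tensors $p\ot p$ are the fourth tensor powers of unit vectors
and span $\operatorname{Sym}^4\R^d$. For $\F=\C$, they span the Hermitian
operators on $\operatorname{Sym}^2\C^d$. This gives the displayed bounds.
\end{proof}

\subsection{Lower bound}
Assume $d\ge3$. For $1\le i<j\le d$, consider the real vectors
$$
 v=e_1+\cdots+e_d,\qquad v_{ij}=e_i+e_j,\qquad w_{ij}=4v_{ij}-v,
$$
and let $p$, $p_{ij}$, $q_{ij}\in J$ be the respective projectors. We have
$|w_{ij}|^2=d+16$ and $v\cdot w_{ij}=8-d$. Also $v_{kl}\cdot w_{ij}=\pm2$ unless
$(k,l)=(i,j)$. Therefore
\begin{equation}\label{eq:overlaps}
 \langle q_{ij},p\rangle=\frac{(d-8)^2}{d(d+16)},\qquad
 \langle q_{ij},p_{kl}\rangle=\frac{2}{d+16}\quad\text{for }(k,l)\ne(i,j).
\end{equation}
Let $X$ consist of $p$ and all the $p_{ij}$, with their distances in $\F P^n$,
and one further point $y$. Define its distances, in the interval $(0,\pi/2]$, by
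\begin{equation}\label{eq:y}
 \cos^2\dt(y,p)=\frac{(d-8)^2}{d(d+16)},\qquad
 \cos^2\dt(y,p_{ij})=\frac{2}{d+16}\quad\text{for all }i<j.
\end{equation}

\begin{lemma}\label{lem:notreal}
The space $X$ is not realizable in $\F P^n$.
\end{lemma}

\begin{proof}
Write $\mathbf 1$ for the identity matrix. Comparison of entries gives
$$
 2\sum_{i<j}p_{ij}-d\,p-(d-2)\mathbf 1=0.
$$
Suppose that $\vf$ realizes $X$, and put
$$
 T=2\sum_{i<j}\vf(p_{ij})-d\,\vf(p)-(d-2)\mathbf 1.
$$
The map $\vf$ preserves the inner products among $p$ and the $p_{ij}$, and every
point of $\F P^n$ has inner product $1$ with $\mathbf 1$. Hence
$\langle T,T\rangle=0$, so $T=0$. But \eqref{eq:y} gives
$$
 \langle T,\vf(y)\rangle=\frac{2d(d-1)-(d-8)^2}{d+16}-(d-2)
 =-\frac{32}{d+16},
$$
a contradiction.
\end{proof}

\begin{theorem}\label{thm:lower}
For $n\ge2$ one has $c(\F P^n)\ge\binom{n+1}{2}+1$.
\end{theorem}

\begin{proof}
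The set $X\setminus\{y\}$ is realizable by construction. By
\eqref{eq:overlaps}, the set $X\setminus\{p_{ij}\}$ is realized by sending $y$
to $q_{ij}$ and fixing the other points. By Lemma~\ref{lem:notreal}, $X$
contains an obstruction. This obstruction must contain $y$ and all
$\binom d2$ points $p_{ij}$.
\end{proof}

\section{Analytic distance functions}\label{sec:analytic}
In this section, \emph{definable} means definable with parameters in the real
field expanded by the exponential function and the restricted analytic
functions. This structure is o-minimal and admits analytic cell decomposition
\cite{vdDM}. A family of sets is definable if its members are the fibres of one
definable set. We use the following standard facts \cite{vdD,vdDM}.
\begin{enumerate}[label=\textup{(O\arabic*)}]
\item The members of a definable family can be partitioned into a bounded
number of analytic cells, which again form a definable family.
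\item An analytic cell of dimension $k$ is an analytic submanifold with a
definable analytic diffeomorphism onto $\R^k$. A definable subset with empty
interior in the cell has dimension less than $k$.
\item A compact definable set has a finite triangulation in which finitely many
given closed definable subsets are subcomplexes.
\item The target of a continuous definable map has a finite definable partition
over each part of which the map is topologically trivial.
\end{enumerate}

\subsection{Cells and parity of fibres}
Let $\Sc$ be a definable family of subsets of $\R^N$.

\begin{lemma}\label{lem:cells}
There are an integer $C\ge1$ and a collection $\Vc$ of analytic cells, with
$\R^N\in\Vc$, having the following property. If $V\in\Vc$, $S\in\Sc$, and
$V\cap S$ has empty interior in $V$, then $V\cap S$ is a disjoint union of at
most $C$ members of $\Vc$, each of dimension less than $\dim V$.
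\end{lemma}

\begin{proof}
Put $\Vc_0=\{\R^N\}$, and suppose that a definable family $\Vc_j$ of cells has
been chosen. The sets $V\cap S$, with $V\in\Vc_j$ and $S\in\Sc$, that have empty
interior in $V$ form a definable family. Let $\Vc_{j+1}$ be the family of cells
provided for it by (O1). By (O2), the members of $\Vc_j$ have dimension at most
$N-j$. Take $\Vc=\Vc_0\cup\cdots\cup\Vc_N$, and let $C$ exceed the finitely many
bounds supplied by (O1).
\end{proof}

Let $V$ be an analytic cell, and let $E\subseteq V\times\R^l$ be the common zero
set of finitely many definable analytic functions on $V\times\R^l$. Assume that
the projection $E\to V$ is proper, and denote its fibres by $E_t$. The next
lemma is a known consequence of Sullivan's theorem; see \cite{AK} for the
algebraic case. We include a proof. Sullivan's theorem \cite{Sullivan} states
that the local Euler characteristic $\chi(A,A\setminus\{p\})$ of a real analytic
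set $A$ is odd at every $p\in A$.

\begin{lemma}\label{lem:parity}
There is $e(E)\in\Z/2\Z$ such that $\chi(E_t)\equiv e(E)\pmod2$ for all $t$ in a
dense open subset of $V$.
\end{lemma}

\begin{proof}
By (O2) we may assume $V=\R^k$. By (O4), the projection is locally trivial over
a dense open set. Take distinct points $t_0,t_1$ in this set. The part $A$ of
$E$ over the line through $t_0$ and $t_1$ is a real analytic set. Its part $K$
over the segment $[t_0,t_1]$ is compact. Triangulate $K$ so that
$K'=E_{t_0}\sqcup E_{t_1}$ is a subcomplex.

For a simplex $\sigma$, let $\nu(\sigma)$ be the number of simplices containing
$\sigma$, including $\sigma$ itself. At an interior point $p$ of $\sigma$,
$$
 \chi(K,K\setminus\{p\})=\sum_{\sigma'\supseteq\sigma}(-1)^{\dim\sigma'}
 \equiv\nu(\sigma)\pmod2.
$$
If $\sigma$ is not in $K'$, then $K$ coincides with $A$ near $p$, so
$\nu(\sigma)$ is odd. If $\sigma$ is in $K'$, then a neighbourhood of $p$ in $K$
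has the form $E_{t_i}\times[0,1)$ with $p$ at level $0$. The local homology
vanishes there, so $\nu(\sigma)$ is even. Thus $\sum_\sigma\nu(\sigma)$ has the
parity of the number of simplices outside $K'$. On the other hand,
$$
 \sum_\sigma\nu(\sigma)=\sum_{\sigma'}\bigl(2^{\dim\sigma'+1}-1\bigr)
$$
has the parity of the number of all simplices. Hence $K'$ has an even number of
simplices, and $\chi(E_{t_0})\equiv\chi(E_{t_1})\pmod 2$.
\end{proof}

\subsection{Bounded size of obstructions}
In this subsection $M=\R^n$, $n\ge1$, carries a metric $\rho$ satisfying the
following condition.
\begin{enumerate}[label=\textup{(\Alph*)}]
\item The metric $\rho$ induces the usual topology, its closed balls are
compact, and $\rho^2$ is a definable analytic function on $M\times M$.
\end{enumerate}
We say that a tuple of points \emph{resolves} $p\in M$ if no other point has the
same distances to the members of the tuple as $p$ has. A tuple resolves each of
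its own members. Call a sequence $p_1,\ldots,p_k$ \emph{free} if no $p_i$ with
$i\ge2$ is resolved by $(p_1,\ldots,p_{i-1})$.

\begin{lemma}\label{lem:free}
The lengths of free sequences are bounded by a number $h$ depending only on
$(M,\rho)$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:cells} to the family
$$
 S_p=\{(q,q')\in M^2:\rho(q,p)^2=\rho(q',p)^2\},\qquad p\in M.
$$
For a free sequence put $Y_0=M^2$ and $Y_i=Y_{i-1}\cap S_{p_i}$. For each $i$
there is $q\ne p_i$ with $(p_i,q)\in Y_{i-1}$. This pair is not in $S_{p_i}$, so
$Y_i\ne Y_{i-1}$.

We partition the sets $Y_i$ into members of $\Vc$ by induction, starting with
the single cell $Y_0$. Let $V$ be a cell of $Y_{i-1}$. If $V\subseteq S_{p_i}$,
keep it. Otherwise $V\cap S_{p_i}$ has empty interior in $V$ by the identity
theorem, and we replace $V$ by at most $C$ cells of smaller dimension. Give a
cell $V$ the weight $(C+1)^{\dim V}$. Every replacement lowers the total weight,
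and at least one replacement occurs at each step. Hence $k\le(C+1)^{2n}$.
\end{proof}

Let $X$ be a finite semimetric space and $B\subseteq X$ a nonempty ordered
subset. For $t=(t_b)\in M^B$ and $x\in X$, put
$$
 F_x(t)=\{p\in M:\rho(p,t_b)=\dt(x,b)\text{ for all }b\in B\}.
$$
For $x,y\in X$, possibly equal, let $S_{xy}$ be the set of those $t\in M^B$ for
which $F_x(t)$ and $F_y(t)$ are single points at distance $\dt(x,y)$ from each
other. If $|B|=k$, then $S_{xy}$ depends on $X$ only through $2k+1$ distances.
All these sets therefore belong to a definable family $\Sc_k$ of subsets of
$\R^{nk}$ that is independent of $X$.

\begin{proposition}\label{prop:gluing}
Let $V\subseteq M^B$ be an analytic cell such that $V\cap S_{xy}$ has nonempty
interior in $V$ for all $x,y\in X$. Then $X$ is realizable.
\end{proposition}

\begin{proof}
For a set $G$ of unordered pairs in $X$, let $E^G\subseteq V\times M^X$ consist
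of the points $(t,(p_x)_{x\in X})$ such that
$$
 p_x\in F_x(t)\quad(x\in X),\qquad
 \rho(p_x,p_y)=\dt(x,y)\quad(\{x,y\}\in G).
$$
After squaring, these conditions are definable analytic equations. The
projection to $V$ is proper because $B\ne\varnothing$ and closed balls are
compact. Thus Lemma~\ref{lem:parity} applies to $E^G$. It applies in the same
way to $\{(t,p):t\in V,\ p\in F_x(t)\}$ for each $x$.

The set $F_x(t)$ is a single point for $t$ in a nonempty open subset of $V$.
Hence $\chi(F_x(t))$ is odd on a dense open subset. Since
$E^\varnothing_t=\prod_xF_x(t)$, we obtain $e(E^\varnothing)=1$.

Now let $G'$ be obtained from $G$ by adding one pair $\{x,y\}$. For
$t\in V\cap S_{xy}$ the new equation holds automatically, so $E^{G'}_t=E^G_t$.
This happens on a nonempty open subset of $V$, and therefore
$e(E^{G'})=e(E^G)$. By induction, $e(E^G)=1$ when $G$ is the set of all pairs.
In particular this set $E^G$ is nonempty, and any of its points gives a
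realization $x\mapsto p_x$.
\end{proof}

Note that the sets $V\cap S_{xy}$ are not assumed to have a common point.

\begin{theorem}\label{thm:analytic}
If $(M,\rho)$ satisfies \textup{(A)}, then the cardinalities of obstructions for
$M$ are bounded.
\end{theorem}

\begin{proof}
Take $h$ from Lemma~\ref{lem:free}. For $1\le k\le h$, apply
Lemma~\ref{lem:cells} to $\Sc_k$. This gives collections $\Vc_k$ and a constant
$C$ valid for all of them.

Let $X$ be an obstruction. For each $z\in X$ fix a realization $\vf_z$ of
$X\setminus\{z\}$. Call $(B,Z,V)$ \emph{admissible} if $B=(b_1,\ldots,b_k)$ is a
nonempty ordered subset of $X$, the set $Z\subseteq X\setminus B$ is nonempty,
and
\begin{enumerate}[label=\textup{(\roman*)}]
\item the sequence $t_z=(\vf_z(b_1),\ldots,\vf_z(b_k))$ is free for every
$z\in Z$, so that $k\le h$;
\item $V\in\Vc_k$, and $t_z\in V$ for every $z\in Z$.
\end{enumerate}
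We start with the admissible triple $((b_1),X\setminus\{b_1\},M)$, where
$b_1\in X$ is arbitrary.

Suppose that $(B,Z,V)$ is admissible and $|Z|\ge3$. Since $X$ is not realizable,
Proposition~\ref{prop:gluing} gives $x,y\in X$ such that $V\cap S_{xy}$ has
empty interior in $V$. This set is a union of at most $C$ cells $V'\in\Vc_k$ of
smaller dimension. Let $z\in Z\setminus\{x,y\}$. If $t_z$ resolves both
$\vf_z(x)$ and $\vf_z(y)$, then $F_x(t_z)=\{\vf_z(x)\}$ and
$F_y(t_z)=\{\vf_z(y)\}$, so $t_z\in S_{xy}$. Consequently $Z\setminus\{x,y\}$ is
covered by at most $C+2$ subsets, defined by the following conditions:
\begin{enumerate}[label=\textup{(\alph*)}]
\item $t_z$ does not resolve $\vf_z(x)$;
\item $t_z$ does not resolve $\vf_z(y)$;
\item $t_z$ belongs to a given one of the cells $V'$.
\end{enumerate}
Let $Z'$ be the largest of these subsets. It is nonempty, and
\begin{equation}\label{eq:loss}
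 |Z|\le(C+2)|Z'|+2\le(C+4)|Z'|.
\end{equation}
In case (a) we have $x\notin B$, and the triple
$((b_1,\ldots,b_k,x),Z',M^{k+1})$ is admissible. Case (b) is the same with $y$
in place of $x$. In case (c) the triple $(B,Z',V')$ is admissible.

Each step either increases $k$, or keeps $k$ and lowers $\dim V$. Since $k\le h$
and $\dim V\le nh$, there can be at most $h(nh+1)$ steps. The process stops only
when $|Z|\le2$. By \eqref{eq:loss},
$$
 |X|\le1+2(C+4)^{h(nh+1)},
$$
and the right-hand side does not depend on $X$.
\end{proof}

\subsection{Symmetric Hadamard manifolds}
Let $M$ be a simply connected symmetric space of nonpositive curvature. We
identify it with $T_oM\simeq\R^n$ by the exponential map $\Exp$ at a point $o$.

\begin{corollary}\label{cor:hadamard}
The space $M$ satisfies \textup{(A)}, and $c(M)<\infty$.
\end{corollary}

\begin{proof}
The Riemannian metric is complete and analytic. By the Cartan--Hadamard theorem,
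the map $TM\to M\times M$ sending $w\in T_pM$ to $(p,\Exp_pw)$ is an analytic
diffeomorphism. It takes $|w|^2$ to $\rho^2$, so $\rho^2$ is analytic.

The space $M$ is a product of a Euclidean space and irreducible spaces of
noncompact type, and $\rho^2$ is the sum of the squared distances in the
factors. It suffices to prove definability for an irreducible factor. Let
$\mathfrak g=\mathfrak k\oplus\pf$ be its Cartan decomposition. For the usual
inner product on $\mathfrak g$, the operators $\ad u$, $u\in\pf$, are symmetric,
and the isotropy group acts orthogonally. Given $u,v\in\pf$, write
$\exp(-u)\exp(v)=\exp(w)g$ with $w\in\pf$ and $g$ in the isotropy group. Then
$\rho(\Exp u,\Exp v)=|w|$ and
\begin{equation}\label{eq:polar}
 e^{2\ad w}=e^{-\ad u}e^{2\ad v}e^{-\ad u}.
\end{equation}
By irreducibility, $|w|^2$ is a fixed multiple of $\tr((\ad w)^2)$. It is thus a
fixed multiple of $\sum_j(\log\lambda_j)^2$, where the $\lambda_j$ are the
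eigenvalues of the right-hand side of \eqref{eq:polar}. The exponential of a
symmetric matrix is definable by the spectral theorem. Hence $\rho^2$ is
definable. Theorem~\ref{thm:analytic} and Lemma~\ref{lem:compact} now give
$c(M)<\infty$.
\end{proof}

\section{Flats and closed geodesics}\label{sec:flats}
Let $M$ be an arbitrary Riemannian symmetric space with base point $o$. Write
$\mathfrak g=\mathfrak k\oplus\pf$ for the Lie algebra of its transvection
group, so that $\pf=T_oM$ and $\Exp u=\exp(u)o$. Fix a maximal abelian subspace
$\af\subseteq\pf$. Its dimension $r$ is the rank of $M$. The following facts are
standard \cite{Helgason}; for a space of mixed type they are applied to the
Euclidean, compact and noncompact summands of $\mathfrak g$.
\begin{enumerate}[label=\textup{(S\arabic*)}]
\item Every maximal abelian subspace of $\pf$ is conjugate to $\af$ under the
isotropy group.
\item The curvature tensor is $R(u,v)w=-[[u,v],w]$, and $\ad u$ is semisimple on
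$\mathfrak g$ for $u\in\pf$.
\item There is a decomposition $\pf=\af\oplus\bigoplus_\alpha\pf_\alpha$,
indexed by finitely many nonzero real linear forms on $\af$, such that
$(\ad u)^2=\pm\alpha(u)^2$ on $\pf_\alpha$ for $u\in\af$.
\item The geodesic symmetries satisfy $s_{\Exp u}\,s_o=\exp(2u)$.
\end{enumerate}
The set
$$
 \Gamma=\{\gm\in\af:\Exp\gm=o\}
$$
is a discrete subgroup of $\af$. Two vectors of $\af$ have the same image under
$\Exp$ exactly when their difference lies in $\Gamma$. For compact $M$, the next
lemma is the description of the cut locus due to Crittenden and Sakai
\cite{Crittenden,Sakai}.

\begin{lemma}\label{lem:flat}
For $u,v\in\af$ one has
$\rho(\Exp u,\Exp v)=\min_{\gm\in\Gamma}|u-v-\gm|$.
\end{lemma}

\begin{proof}
Applying $\exp(-v)$, we may assume $v=0$. The inequality $\le$ is clear. Both
sides are continuous, so we may also assume that $\alpha(u)\notin\pi\Z$ for all
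$\alpha$. Choose $w\in\pf$ with $\Exp w=\Exp u$ and $|w|=\rho(o,\Exp u)$. By
(S4), $\exp(2u)=\exp(2w)$, whence $e^{2\ad u}w=w$. The $\pf$-component of this
equation is $\cosh(2\ad u)w=w$. On $\pf_\alpha$ the operator $\cosh(2\ad u)$ is
the scalar $\cosh2\alpha(u)$ or $\cos2\alpha(u)$, which differs from $1$. Hence
$w\in\af$ and $u-w\in\Gamma$.
\end{proof}

\begin{lemma}\label{lem:cases}
If $\Gamma=0$, then $M$ is a Hadamard manifold. If $\Gamma\ne0$ and $r=1$, then
$M$ is compact.
\end{lemma}

\begin{proof}
By (S1), every vector of $\pf$ is conjugate to a vector of $\af$. If $\Gamma=0$,
Lemma~\ref{lem:flat} shows that all geodesics are minimizing along their whole
length. Then $\Exp$ is a diffeomorphism and there are no conjugate points. The
curvature tensor is parallel, so a positive sectional curvature would produce a
conjugate point. Thus $M$ is a Hadamard manifold. If $\Gamma\ne0$ and $r=1$,
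then $\af/\Gamma$ is compact, so the complete manifold $M$ is bounded.
\end{proof}

For the rest of the section assume that $\Gamma\ne0$ and $r\ge2$. Let $\ell$ be
the least length of a nonzero vector of $\Gamma$. For $\eps>0$, denote by
$X_\eps$ the closed ball in $\af$ with centre $0$ and diameter $\ell/2+\eps$,
equipped with the Euclidean distance.

\begin{lemma}\label{lem:ball}
The space $X_\eps$ is not realizable in $M$.
\end{lemma}

\begin{proof}
Suppose that $\vf$ is a realization. We may assume $\vf(0)=o$. The map $\vf$
takes segments to minimizing geodesics. Hence $\vf(x)=\Exp(Lx)$ for a map
$L\colon\af\to\pf$ satisfying $L(sx)=sLx$, $s\in\R$. For $x,x'\in\af$,
$$
 |Lx-Lx'|=\lim_{s\to+0}s^{-1}\rho(\vf(sx),\vf(sx'))=|x-x'|,
$$
so $L$ is a linear isometric embedding. Thus $\vf$ is smooth, and it maps a
neighbourhood of $0$ onto a flat totally geodesic submanifold. By (S2), for
$u,v\in L\af$ we have $(\ad u)^2v=0$, and therefore $[u,v]=0$.

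The abelian subspace $L\af$ has dimension $r$, so it is conjugate to $\af$. It
therefore contains the direction of a closed geodesic of length $\ell$. The
corresponding diameter of $X_\eps$ is mapped into this geodesic. Its endpoints
are at distance $\ell/2+\eps$, whereas their images are at distance at most
$\ell/2$. This is a contradiction.
\end{proof}

\begin{lemma}\label{lem:rotate}
For every $k$ there is $\eps>0$ such that all subsets of $X_\eps$ with at most
$k$ points are realizable in $M$.
\end{lemma}

\begin{proof}
Let $\Omega_\eps$ be the set of unit vectors $e\in\af$ such that $|se-\gm|<s$
for some $\gm\in\Gamma$ and $0<s\le\ell/2+\eps$. This inequality is equivalent
to $2s\langle e,\gm\rangle>|\gm|^2$. It implies
$$
 \ell\le|\gm|<\ell+2\eps,\qquad
 \frac{\langle e,\gm\rangle}{|\gm|}>\frac{\ell}{\ell+2\eps}.
$$
Hence, for small $\eps$, the set $\Omega_\eps$ lies in a fixed finite number of
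spherical caps, whose radii tend to zero with $\eps$. Since $r\ge2$, its
normalized measure tends to zero. Choose $\eps$ so that this measure is less
than $k^{-2}$.

Let $Y\subseteq X_\eps$ have at most $k$ points, and let $g$ be a Haar-random
orthogonal transformation of $\af$. For distinct $x,y\in Y$, the vector
$g(x-y)/|x-y|$ is uniformly distributed on the unit sphere. With positive
probability, none of these vectors belongs to $\Omega_\eps$. For such $g$,
Lemma~\ref{lem:flat} shows that $x\mapsto\Exp(gx)$ realizes $Y$.
\end{proof}

\section{Classification of symmetric spaces of finite congruence order}
The preceding sections combine into the following statement.

\begin{theorem}\label{thm:main}
A Riemannian symmetric space $M$ belongs to exactly one of three classes.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item $M$ is a Hadamard manifold. Then $c(M)$ is finite.
\item $M$ is compact of rank one. Then $c(M)$ is finite, and is bounded by a
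polynomial in $\dim M$. The elliptic spaces satisfy \eqref{eq:intro}.
\item $M$ has rank at least two and contains a closed geodesic. Then
$c(M)=\infty$, and $M$ has arbitrarily large obstructions.
\end{enumerate}
\end{theorem}

\begin{proof}
The classes are disjoint, since a Hadamard manifold is noncompact and has no
closed geodesics. If $\Gamma=0$, then Lemma~\ref{lem:cases} and
Corollary~\ref{cor:hadamard} give (I).

If $\Gamma\ne0$ and $r=1$, then $M$ is compact by Lemma~\ref{lem:cases}. Up to
scale, it is a sphere or one of the projective spaces of
Section~\ref{sec:projective} \cite{Helgason}. The sphere $S^n$ has order $n+3$
\cite{Blumenthal}. Theorem~\ref{thm:upper}, together with \eqref{eq:DH}, and
Theorem~\ref{thm:lower} give the remaining assertions of (II).

If $\Gamma\ne0$ and $r\ge2$, then $M$ contains a closed geodesic.
Lemmas~\ref{lem:ball} and~\ref{lem:rotate} show that $c(M)>k$ for every $k$. The
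last assertion of (III) follows from Lemma~\ref{lem:compact}.
\end{proof}

\begin{corollary}
Every symmetric space of rank one has finite congruence order. A compact
symmetric space has finite congruence order if and only if it has rank one.
\end{corollary}

In particular, the order is infinite for flat tori of dimension at least two,
for compact connected Lie groups of rank at least two with a bi-invariant
metric, and for all Grassmannians of rank at least two.

\end{document}
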